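\documentclass[11pt, letterpaper, reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\Rel}{Rel}

\title[Compositions of dilated floor functions]
{Compositions of dilated floor functions:\\ a classification for positive and mixed sign dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
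We determine which functions are compositions of dilated floor functions $f_\alpha(x)=\lfloor\alpha x\rfloor$, with no limit on the number of factors. Compositions with positive dilations are nondecreasing and superadditive, and we show that on finite sets these properties and the obvious sign conditions are the only constraints. In particular, a finite sequence of nonnegative integers begins a nested Beatty sequence if and only if it is superadditive. For rational dilations, positive or of mixed sign, we obtain an exact classification on all of $\mathbb{Z}$. As applications, every numerical semigroup is defined by one nested floor inequality, and every valid inequality for an integer knapsack is derived by scaling and rounding alone, without ever adding two inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a real number $\alpha$, the \emph{dilated floor function} $f_\alpha(x)=\floor{\alpha x}$ rescales its argument and then discards the fractional part. Discretizing at several scales in succession produces a composition
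\begin{equation}\label{eq:comp}
F(x)=f_{\alpha_r}\circ\cdots\circ f_{\alpha_1}(x)=\floor{\alpha_r\cdots\floor{\alpha_2\floor{\alpha_1x}}\cdots},\qquad r\ge1 .
\end{equation}
We call $F$ a \emph{positive composition} if all $\alpha_i>0$, and we then call $F(1),F(2),\dots$ a \emph{nested Beatty sequence}.

Most of what is known about \eqref{eq:comp} concerns short compositions or special dilations. Graham, Knuth and Patashnik \cite[Research problem 3.50]{GKP} asked when the dilations can be recovered for $r=2$. Fraenkel \cite{Fra} studied iterates of one function $f_\alpha$. Lagarias, Murayama and Richman \cite{LMR} found the commuting pairs $f_\alpha,f_\beta$, and Lagarias and Richman \cite{LR1,LR2} found all pairs with $f_\alpha\circ f_\beta\ge f_\beta\circ f_\alpha$. Graham and O'Bryant \cite[Section 3]{GO} asked for all identities between compositions of arbitrary lengths. They singled out rational dilations as the hardest case, with many identities and no conjectured structure.

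This paper asks \emph{which functions} have the form \eqref{eq:comp}. For one factor the answer is classical \cite{GLL}.

\setcounter{thm}{-1}
\begin{thm}[Graham, Lin and Lin]\label{thm:GLL}
Nonnegative integers $a_1,\dots,a_k$ have the form $a_n=\floor{\alpha n}$ if and only if
\[
a_i+a_j\le a_{i+j}\le a_i+a_j+1\quad\text{whenever } i+j\le k .
\]
\end{thm}

The left inequality survives composition. Indeed, for $\alpha>0$ the function $f_\alpha$ is nondecreasing and \emph{superadditive}, meaning $f_\alpha(x+y)\ge f_\alpha(x)+f_\alpha(y)$, and the class of functions with both properties is closed under composition. Our main result is a converse. Each factor in \eqref{eq:comp} has just one parameter and treats all inputs alike, yet by composing enough factors one can prescribe any finite set of values that these two properties allow.

\subsection{Classification theorems}

Write $\NN=\{0,1,2,\dots\}$.

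\begin{thm}[Positive Dilations Classification]\label{thm:finite}
Let $x_1,\dots,x_k$ be real numbers and $a_1,\dots,a_k$ integers. There is a positive composition $F$ with $F(x_i)=a_i$ for all $i$ if and only if both of the following hold.
\begin{enumerate}[(i)]
\item If $x_i<0$ then $a_i<0$.
\item For all $c\in\NN^k$ and all $l$, if $\sum_i c_ix_i\le x_l$ then $\sum_i c_ia_i\le a_l$.
\end{enumerate}
\end{thm}

It follows that the pointwise limits of positive compositions are exactly the nonzero, nondecreasing, superadditive functions $\varphi:\RR\to\ZZ$ with $\varphi(0)=0$. Taking $x_i=i$ gives the counterpart of Theorem \ref{thm:GLL}.

\begin{cor}[Nested Beatty Sequences]\label{cor:nested}
Nonnegative integers $a_1,\dots,a_k$ are the first terms of a nested Beatty sequence if and only if
\[
a_i+a_j\le a_{i+j}\quad\text{whenever } i+j\le k .
\]
\end{cor}

The number of factors cannot be bounded in terms of $k$. For instance, when $F(1)\ge1$, each factor at most doubles the ratio $F(2)/F(1)$.

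For rational dilations we can describe the whole function. Call $g:\ZZ\to\ZZ$ \emph{quasi-linear} if there are integers $q\ge1$ and $p\ne0$ with $g(n+q)=g(n)+p$ for all $n$.

\begin{thm}[Positive Rational Dilations Classification]\label{thm:rational}
A function $g:\ZZ\to\ZZ$ is a composition of dilated floor functions with positive rational dilations if and only if it is nondecreasing, superadditive and quasi-linear, and $g(0)=0$.

In that case $g(n)=\floor{h(n)/M}$, where $M$ is a positive integer and $h$ is a composition with rational dilations greater than $1$.
\end{thm}

This identifies the semigroup whose relations Graham and O'Bryant asked about in the positive rational case, although it does not list those relations. It also shows that this semigroup is closed under addition. Once negative dilations are admitted, superadditivity disappears and nothing takes its place.

\begin{thm}[Mixed Sign Rational Dilations Classification]\label{thm:mixed}
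A function $g:\ZZ\to\ZZ$ is a composition of dilated floor functions with nonzero rational dilations if and only if it is monotone and quasi-linear, and $g(0)=0$.
\end{thm}

\subsection{Irrational dilations}

On all of $\ZZ$, irrational dilations behave differently. The following sum is nondecreasing and superadditive, so by Corollary \ref{cor:nested} each of its initial segments begins a nested Beatty sequence.

\begin{prop}[Failure of Closure under Addition]\label{prop:sum}
Let $\alpha,\beta>0$, with $1,\alpha,\beta$ linearly independent over $\QQ$. Then $(\floor{\alpha n}+\floor{\beta n})_{n\ge1}$ is not a nested Beatty sequence.
\end{prop}

An exact classification returns if we use the \emph{inhomogeneous} functions $n\mapsto\floor{\alpha n+\gamma}$, with arbitrary real $\alpha$ and $\gamma$. Let $\cB$ be the smallest class of functions $\ZZ\to\ZZ$ that contains the identity and is closed under addition and under the operations $g\mapsto\floor{\alpha g+\gamma}$.

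\begin{thm}[Inhomogeneous Classification]\label{thm:inhom}
An unbounded function in $\cB$ is a composition of functions $n\mapsto\floor{\alpha n+\gamma}$ if and only if it is monotone.
\end{thm}

We do not give an exact classification on all of $\ZZ$ for homogeneous compositions with irrational dilations.

\section{Main results: positive dilations}

This section states two applications of the positive dilation theorems and describes the proofs.

\subsection{Relation to the Diophantine Frobenius problem}

A \emph{numerical semigroup} is a subset of $\NN$ that contains $0$, is closed under addition, and has finite complement. The Frobenius problem asks for the largest integer outside it. The analysis of two dilations in \cite{LR1} leads to numerical semigroups with two generators. Also, for $\alpha,\beta>0$ with $\alpha\beta>1$, the sets $\{n:\floor{\beta\floor{\alpha n}}\ge n\}$ are the proportionally modular semigroups of Rosales et al.\ \cite{RGGU}, which form a special class. Longer compositions give every numerical semigroup.

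\begin{cor}[Numerical Semigroups]
Every numerical semigroup $S$ equals $\{n\in\ZZ: F(n)\ge n\}$ for some positive composition $F$ with rational dilations.
\end{cor}

\begin{proof}
Take $q\ge1$ larger than every integer outside $S$. Let $\chi(n)=0$ if the least nonnegative residue of $n$ modulo $q$ lies in $S$, and $\chi(n)=1$ otherwise. Put $g(n)=n+\floor{n/q}-\chi(n)$. Then $g$ is nondecreasing and quasi-linear, $g(0)=0$, and $g(n)\ge n$ exactly when $n\in S$. It suffices to check superadditivity for $0\le m,n<q$. If $m+n<q$ it holds because $S$ is closed under addition. If $m+n\ge q$ it holds because $\floor{(m+n)/q}=1$. Now apply Theorem \ref{thm:rational}.
\end{proof}

\subsection{Relation to cutting planes}

Chv\'atal \cite{Chv} proved that every inequality valid for the integer points of a polytope can be derived by two operations: taking nonnegative combinations of inequalities already derived, and rounding down. Blair and Jeroslow \cite{BJ} expressed the value functions of integer programs by means of sums, roundings and minima. For a single constraint, the combinations are unnecessary.

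\begin{cor}[Knapsack Inequalities]\label{cor:knap}
Let $w_1,\dots,w_k,b>0$. Suppose the inequality $\sum v_iz_i\le v_0$ has integer coefficients and holds for all $z\in\NN^k$ with $\sum w_iz_i\le b$. Start from $\sum w_iz_i\le b$. Then finitely many replacements of the form
\[
\textstyle\sum u_iz_i\le u_0\quad\longmapsto\quad\sum\floor{\alpha u_i}z_i\le\floor{\alpha u_0}\qquad(\alpha>0)
\]
produce an inequality with $u_i\ge v_i$ for $i\ge1$ and $u_0\le v_0$.
\end{cor}

\begin{proof}
The function $\varphi(x)=\max\{v\cdot z:z\in\NN^k,\ w\cdot z\le x\}$ is nonnegative, nondecreasing and superadditive for $x\ge0$. It has $\varphi(w_i)\ge v_i$ and $\varphi(b)\le v_0$. Apply Theorem \ref{thm:finite} to its values at $w_1,\dots,w_k,b$.
\end{proof}

There is a version in several variables.

\begin{thm}[Chains of Roundings]\label{thm:chain}
Let $\varphi:\NN^d\to\NN$ be superadditive and nondecreasing in each variable, and let $X\subset\NN^d$ be finite. Then there are real numbers $\alpha_i\ge0$ and vectors $u_i\in\RR_{\ge0}^d$ such that the functions
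\begin{equation}\label{eq:chain}
F_0=0,\qquad F_i(x)=\floor{\alpha_iF_{i-1}(x)+u_i\cdot x}\quad(1\le i\le r)
\end{equation}
satisfy $F_r=\varphi$ on $X$.
\end{thm}

Consider a packing program $Az\le b$, $z\in\NN^k$, where $A$ and $b$ have entries in $\NN$ and $A$ has no zero column. Apply Theorem \ref{thm:chain} to a value function of the program, with $X$ consisting of $b$ and the columns of $A$. It shows that every valid inequality with integer coefficients follows from a chain of Chv\'atal--Gomory cuts in which each cut uses only the preceding cut and the original constraints.

The closest earlier results we know are the following. Galesi, Pudl\'ak and Thapen \cite{GPT} showed that unsatisfiable $0/1$ systems have cutting plane refutations that store five inequalities at a time. Gocht, Nordstr\"om and Yehudayoff \cite{GNY} studied the simulation of one particular inference rule by repeated scaling and rounding.

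\subsection{Outline of proofs}

The central result is Theorem \ref{thm:rational}. We regard the values of a composition on one period, suitably normalized, as a point $x$ in the unit cube. Section \ref{sec:steps} shows that further dilations can move $x$ in the direction $-\{jx\}$, where $j$ is a positive integer of our choice and $\{\cdot\}$ is the fractional part. The available directions are thus governed by a cyclic subgroup of a torus. This viewpoint is taken from the torus subgroup criterion of Lagarias and Richman \cite[Section 6]{LR1} in dimension two. Kronecker's theorem is also a known tool for constructing cutting planes, see \cite{DDV}.

In Section \ref{sec:rational} we steer $x$ to a prescribed target. Away from rational hyperplanes of small height there are enough directions to follow a straight line. At such a hyperplane $c\cdot x=m$ we can cross provided that the positive entries of $c$ add up to at least $2$. The remaining hyperplanes are the boundaries of the inequalities that express monotonicity and superadditivity, and these never have to be crossed in the forbidden direction.

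Section \ref{sec:finite} deduces Theorems \ref{thm:finite} and \ref{thm:chain}, and Section \ref{sec:mixed} deduces Theorem \ref{thm:mixed}. Section \ref{sec:irrational} treats irrational dilations.

\subsection{Notation}

Floors and fractional parts of vectors are taken in each coordinate, and $|c|$ is the largest absolute value of an entry of $c$. For $x\in\RR^k$ put
\[
\Rel(x)=\{c\in\ZZ^k: c\cdot x\in\ZZ\}.
\]
The \emph{rank} of $x$ is the rank of this group.

\section{Rounding functions and mediant steps}\label{sec:steps}

\subsection{Steps and paths}

For an integer $j\ge1$ and $x\in\RR^k$, let $R_j(x)=\floor{jx}/j$. In each coordinate this is the rounding function of \cite{LR1} with parameter $1/j$. It is constant on the segment from $x$ to $R_j(x)$.

\begin{defi}
An integer $j\ge1$ is \emph{admissible} at $x$ if no coordinate of $jx$ is an integer. A \emph{step} replaces $x$ by
\[
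x'=(1-\theta)x+\theta R_j(x)=x-\frac{\theta}{j}\{jx\},
\]
where $j$ is admissible at $x$ and $0\le\theta<1$. A \emph{path} is a finite sequence of steps.
\end{defi}

If $j$ is admissible at $x$, then $R_j$ is constant near $x$. Hence a path remains a path when its starting point and its parameters $\theta$ are slightly perturbed, and its endpoint varies continuously.

\begin{lem}[Mediant Lemma]\label{lem:mediant}
Let $N\ge1$ be an integer with $Nx\in\ZZ^k$, and let $x'$ come from $x$ by a step with rational $\theta$. Then there are an integer $N'\ge1$ and a composition $h$ with rational dilations greater than $1$ such that
\[
h(Nx_i)=N'x_i'\quad(1\le i\le k),\qquad h(n+N)=h(n)+N'\quad(n\in\ZZ).
\]
\end{lem}

\begin{proof}
Choose integers $L\ge2$ and $m\ge0$ with $\theta=mj/(LN+mj)$. For $0\le s\le m$ put
\[
N_s=LN+sj,\qquad a^{(s)}=LNx+s\floor{jx}\in\ZZ^k .
\]
The mediant $a^{(s)}/N_s$ lies on the segment from $x$ to $R_j(x)$, so $\floor{ja^{(s)}/N_s}=\floor{jx}$. For $s<m$ this gives
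\[
\Big\lfloor\frac{N_{s+1}}{N_s}\,a^{(s)}\Big\rfloor=a^{(s)}+\Big\lfloor\frac{j\,a^{(s)}}{N_s}\Big\rfloor=a^{(s+1)} .
\]
Since $a^{(m)}/N_m=x'$, we may take $N'=N_m$ and $h=f_{N_m/N_{m-1}}\circ\cdots\circ f_{N_1/N_0}\circ f_L$.
\end{proof}

\subsection{Torus subgroups}

\begin{lem}[Available Directions]\label{lem:torus}
\mbox{}
\begin{enumerate}[(a)]
\item Let $\delta\in(0,1)^k$ satisfy $c\cdot\delta\in\ZZ$ for all $c\in\Rel(x)$. Then $\delta$ is a limit of vectors $\{jx\}$ with $j$ admissible at $x$.
\item For each nonempty open set $U\subset(0,1)^k$ there is an integer $H$ with the following property. If $\Rel(x)$ contains no $c$ with $0<|c|\le H$, then $\{jx\}\in U$ for some $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Kronecker's theorem, which says that the positive multiples of $x$ are dense in the subgroup of $\RR^k/\ZZ^k$ annihilated by $\Rel(x)$.

For (b), choose a real trigonometric polynomial $P$ that has positive mean and is negative outside $U$. Let $H$ bound $|c|$ for its frequencies $c$. Under the hypothesis on $x$, the averages $J^{-1}\sum_{j\le J}P(jx)$ tend to the mean of $P$. So $P(jx)>0$ for some $j$.
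\end{proof}

Our paths will start at a rational point, where only finitely many directions are available. The next lemma gets us away from it.

\begin{lem}[Escape Lemma]\label{lem:escape}
Suppose $0<t_1<\cdots<t_k<1$. Then every neighborhood of $t$ contains a point of rank $0$ that is the endpoint of a path from $t$.
\end{lem}

\begin{proof}
Let $0<x_1<\cdots<x_k<1$, and suppose $x$ has positive rank. It suffices to find arbitrarily short steps from $x$ to points of smaller rank.

We claim that $c\cdot\{jx\}\ne0$ for some $c\in\Rel(x)$ and some admissible $j$. If $c\cdot x\ne0$ for some $c\in\Rel(x)$, take $j=1$. Otherwise $\Rel(x)$ is orthogonal to every real multiple $\tau x$. Choose a nonzero $c\in\Rel(x)$, and let $c_l$ be its last nonzero entry. Choose $\tau$ slightly larger than $1/x_l$, such that no coordinate of $\tau x$ is an integer. Then $\floor{\tau x_l}=1$, and $\floor{\tau x_i}=0$ for $i<l$. Therefore
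\[
c\cdot\{\tau x\}=-c\cdot\floor{\tau x}=-c_l\ne0 .
\]
Lemma \ref{lem:torus}(a), applied to $\delta=\{\tau x\}$, proves the claim.

Now let $x'=x-s\{jx\}$ with $s>0$ small. If $c'\in\ZZ^k$ and $c'\cdot\{jx\}\ne0$, then $c'\cdot x'$ is an integer for only countably many $s$. So for all $s$ outside a countable set,
\[
\Rel(x')=\{c'\in\Rel(x):c'\cdot\{jx\}=0\}.
\]
By the claim, this group has smaller rank than $\Rel(x)$.
\end{proof}

\section{Positive dilations classification: rational dilations}\label{sec:rational}

\subsection{Reachability}

Fix $q\ge2$, and put $k=q-1$ and $t=(\frac1q,\frac2q,\dots,\frac kq)$. To a point $y\in\RR^k$ attach the function $\widetilde y:\ZZ\to\RR$ given by
\[
\widetilde y(mq+i)=m+y_i\qquad(m\in\ZZ,\ 0\le i<q),
\]
where $y_0=0$.

\begin{prop}[Reachability]\label{prop:reach}
Let $Y\subset\RR^k$ be a nonempty open set. Suppose that for every $y\in Y$ the function $\widetilde y$ is nondecreasing and superadditive, and $y_i<t_i$ for $1\le i\le k$. Then some path from $t$, with rational parameters $\theta$, ends in $Y$.
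\end{prop}

\begin{proof}
Let $G$ be the set of points from which some path ends in $Y$. It is open and contains $Y$, and it contains every point from which a path leads into $G$. It suffices to show that $t\in G$, since the parameters can then be perturbed to rational ones.

Fix $y^*\in Y$. The vector $t-y^*$ has positive entries, so it is a combination with positive coefficients of a basis of $\RR^k$ lying in $(0,1)^k$. Hence there are an open cone $V$ of positive vectors containing $t-y^*$, and nonempty open sets $U_1,\dots,U_k\subset(0,1)^k$, with this property: for any choice of $\delta_i\in U_i$, every vector in $V$ is a combination of $\delta_1,\dots,\delta_k$ with positive coefficients.

Take an integer $H$ that works in Lemma \ref{lem:torus}(b) for all the $U_i$. Let $\cH$ be the union of the hyperplanes $\{\xi:c\cdot\xi=m\}$ with $c\in\ZZ^k$, $0<|c|\le H$ and $m\in\ZZ$. Each bounded set meets only finitely many of these hyperplanes.

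\medskip
\noindent\textbf{Claim 1.} \emph{If $w\in G$, $w'-w\in V$, and the segment $[w,w']$ misses $\cH$, then $w'\in G$.}
\medskip

Suppose not, and let $x$ be the point of $[w,w']\smallsetminus G$ nearest to $w$. It exists because $G$ is open, and $x\ne w$. Since $x\notin\cH$, there are integers $j_i$ with $\{j_ix\}\in U_i$. Put $P_i=R_{j_i}(x)$. Then $w'-w$ is a positive combination of the vectors $x-P_i=\{j_ix\}/j_i$. So for small $\varepsilon>0$,
\[
x-\varepsilon(w'-w)=\mu_0x+\mu_1P_1+\cdots+\mu_kP_k ,
\]
where the $\mu_i$ are positive with sum $1$, and $\mu_0\to1$ as $\varepsilon\to0$. Define
\[
x^{(i)}=\frac{\mu_0x+\mu_1P_1+\cdots+\mu_iP_i}{\mu_0+\mu_1+\cdots+\mu_i}\qquad(0\le i\le k).
\]
For small $\varepsilon$ these points are all close to $x$. So $j_i$ is admissible at $x^{(i-1)}$, and $R_{j_i}(x^{(i-1)})=P_i$. Thus $x^{(0)},\dots,x^{(k)}$ is a path from $x$ to $x-\varepsilon(w'-w)$. This last point lies in $G$ by the choice of $x$. Hence $x\in G$, a contradiction. This proves Claim 1.

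\medskip
We next choose a segment to follow. By Lemma \ref{lem:escape}, a path from $t$ ends at a point $z$ of rank $0$, as close to $t$ as we wish. We arrange that $z-y^*\in V$, and that
\begin{equation}\label{eq:close}
c\cdot t<m\ \Longrightarrow\ c\cdot z<m\qquad(c\in\ZZ^k,\ 0<|c|\le H,\ m\in\ZZ).
\end{equation}
The points of rank at least $2$ lie in countably many affine subspaces of codimension $2$, none of which contains $z$. The lines through $z$ that meet one such subspace lie in a hyperplane. So we can choose $y\in Y$ near $y^*$ such that $z-y\in V$ and every point of $[y,z]$ has rank at most $1$.

It remains to show that $z\in G$. Suppose not, and let $x$ be the point of $[y,z]\smallsetminus G$ nearest to $y$. Then $x\ne y$. Claim 1, applied to a short subsegment ending at $x$, shows that $x\in\cH$. Hence $\Rel(x)=\ZZ c$ for some $c$ with $0<|c|\le H$. Put $m=c\cdot x$. Since $z$ has rank $0$, we have $c\cdot z\ne m$, and we may choose the sign of $c$ so that
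\begin{equation}\label{eq:sides}
c\cdot y<m<c\cdot z .
\end{equation}

\medskip
\noindent\textbf{Claim 2.} \emph{The positive entries of $c$ add up to at least $2$.}
\medskip

The vector $z-y$ is positive, so by \eqref{eq:sides} some entry of $c$ is positive. If the claim fails, then $c\cdot\xi=\xi_l-\sum_ib_i\xi_i$ for some index $l$ and some $b\in\NN^k$. From \eqref{eq:close} and \eqref{eq:sides} we get $c\cdot t\ge m$, that is, $l\ge mq+\sum_ib_i\,i$. Since $\widetilde y$ is nondecreasing and superadditive,
\[
y_l\ \ge\ \widetilde y\Big(mq+\sum_ib_i\,i\Big)\ \ge\ m+\sum_ib_iy_i .
\]
This says that $c\cdot y\ge m$, contrary to \eqref{eq:sides}. This proves Claim 2.

\medskip
By Claim 2 there is a $\delta\in(0,1)^k$ with $c\cdot\delta=1$. Lemma \ref{lem:torus}(a) gives an admissible $j$ with $\{jx\}$ close to $\delta$. The number $c\cdot\{jx\}$ is an integer, so it equals $1$.

Because $\Rel(x)=\ZZ c$, some ball $B$ centered at $x$ meets $\cH$ only in the hyperplane $c\cdot\xi=m$. Fix a point $w\ne x$ of $B\cap[y,x]$. Then $w\in G$, $c\cdot w<m$ and $x-w\in V$. Take a short step from $x$ to $x'=x-s\{jx\}$, with $s>0$. Then $x'\in B$, $x'-w\in V$ and $c\cdot x'=m-s<m$. So the segment $[w,x']$ misses $\cH$, and Claim 1 gives $x'\in G$. Hence $x\in G$, which is the desired contradiction.
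\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}

For rational $\alpha>0$, the function $f_\alpha$ is nondecreasing, superadditive and quasi-linear on $\ZZ$, and it fixes $0$. Compositions inherit these properties together, which proves necessity.

Conversely, suppose $g$ has these properties. Let $q\ge1$ be least such that $g(n+q)-g(n)$ is a nonzero constant $p$. Then $p\ge1$. If $q=1$, then $g(n)=\floor{f_{2p}(n)/2}$. So assume $q\ge2$. We first show that
\begin{equation}\label{eq:below}
\frac{g(i)}{p}<\frac iq\qquad(0<i<q).
\end{equation}
Superadditivity gives $qg(i)\le g(qi)=pi$. Suppose equality holds, so that $g(i)>0$. Then
\[
(q-1)g(i)\le g(qi-i)=qg(i)+g(-i),
\]
and so $g(-i)\ge-g(i)$. It follows that $g(n+i)\ge g(n)+g(i)\ge g(n+i)+g(-i)+g(i)\ge g(n+i)$ for all $n$. This contradicts the minimality of $q$, and proves \eqref{eq:below}.

For small $\varepsilon>0$ define
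\[
y_i=(1-\varepsilon)\frac{g(i)}p+\varepsilon\,\frac iq-\varepsilon^2\qquad(0<i<q).
\]
We have $\widetilde y(n+1)-\widetilde y(n)\ge\varepsilon/q-\varepsilon^2>0$ for all $n$, and
\[
\widetilde y(i+i')-\widetilde y(i)-\widetilde y(i')\ge\varepsilon^2>0\qquad(0<i,i'<q).
\]
By \eqref{eq:below} we also have $y_i<i/q$ and
\begin{equation}\label{eq:box}
g(i)<py_i<g(i)+1\qquad(0<i<q).
\end{equation}
All of these are finitely many strict inequalities in $y$. So they hold throughout an open set $Y$, which satisfies the hypotheses of Proposition \ref{prop:reach}.

Take a path with rational parameters from $t$ to a point $y\in Y$. Apply Lemma \ref{lem:mediant} to each of its steps, starting with $N=q$. We obtain an integer $M\ge1$ and a composition $h_0$, with rational dilations greater than $1$, such that $h_0(i)=My_i$ for $0\le i<q$ and $h_0(n+q)=h_0(n)+M$ for all $n$. By \eqref{eq:box}, the function $\floor{p\,h_0(n)/M}$ agrees with $g$ for $0\le n<q$. Both functions increase by $p$ when $n$ increases by $q$, so they are equal. Take $h=ph_0$. \qed

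\section{Positive dilations classification: finite sets}\label{sec:finite}

\subsection{Proof of Theorem \ref{thm:finite}}

A positive composition is nondecreasing and superadditive, fixes $0$, and is negative at negative arguments. So (i) and (ii) are necessary.

Assume (i) and (ii). Condition (ii) gives $a_i\ge0$ when $x_i\ge0$, and $a_i=0$ when $x_i=0$. We may therefore assume that all $x_i\ne0$. We will extend the data to a function covered by Theorem \ref{thm:rational}.

\emph{Step 1: Normalization.} If $x_i>0>x_l$, then $a_i/x_i\le a_l/x_l$. For otherwise the vector $c\in\NN^k$ with $c_i=|a_l|$, $c_l=a_i$ and all other entries $0$ has $c\cdot a=0$ and $c\cdot x<0$. Applying (ii) to a large multiple of $c$ then gives $0\le a_l$, contrary to (i).

So the set of $\lambda>0$ with $a_i\le\lambda x_i$ for all $i$ is a nonempty interval. Choose $\lambda$ in it, and in its interior if it has one. The factor $\lambda$ can be absorbed into the innermost dilation, so we may replace $x$ by $\lambda x$. Now $d_i=x_i-a_i\ge0$ for all $i$. The set $I=\{i:d_i=0\}$ is either empty or contains indices with $x_i$ of both signs.

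\emph{Step 2: Adjoining a period.} We claim that there is an integer $p\ge1$, dividing $x_i$ for all $i\in I$, such that for all $c\in\NN^k$, $m\in\ZZ$ and $l$,
\begin{equation}\label{eq:star}
c\cdot x+mp\le x_l\ \Longrightarrow\ c\cdot a+mp\le a_l .
\end{equation}
Suppose $I\ne\emptyset$. The integers $x_i=a_i$ with $i\in I$ have both signs, so their combinations with coefficients in $\NN$ form a group $p\ZZ$. Then \eqref{eq:star} is a case of (ii).

Suppose $I=\emptyset$. A counterexample to \eqref{eq:star} has $c\cdot d<d_l$, which leaves finitely many $c$. It also has $a_l-c\cdot a<mp\le x_l-c\cdot x$. For large $p$ this forces $m=0$, which contradicts (ii). The claim is proved.

\emph{Step 3: Passing to rational points.} Put $x'=\floor{Nx}/N$ for a large integer $N$. Then $a_i\le x_i'\le x_i$ for all $i$, and $x_i'=x_i$ for $i\in I$. We claim that \eqref{eq:star} also holds with $x'$ in place of $x$.

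In a counterexample we may absorb the terms with $i\in I$ into $mp$, and so assume $c_i=0$ for $i\in I$. As in Step 2, we have $c\cdot(x'-a)<d_l$. Since $x_i'-a_i\ge d_i/2$ for large $N$, the vector $c$ lies in a finite set independent of $N$, and then so does $m$. For each of these finitely many triples $(c,m,l)$ with $c\cdot a+mp>a_l$, the implication \eqref{eq:star} gives $c\cdot x+mp>x_l$. These strict inequalities persist for $x'$ when $N$ is large. So there is no counterexample.

\emph{Step 4: Extension.} For $n\in\ZZ$ define
\[
g(n)=\max\{c\cdot a+mp:\ c\in\NN^k,\ m\in\ZZ,\ N(c\cdot x'+mp)\le n\}.
\]
The maximum exists and is at most $n/N$, because $a_i\le x_i'$. The function $g$ is nondecreasing and superadditive, $g(0)=0$, and $g(n+Np)=g(n)+p$. By Step 3, $g(Nx_i')=a_i$. Theorem \ref{thm:rational} shows that $g$ is a positive composition on $\ZZ$, and $F=g\circ f_N$ has $F(x_i)=a_i$. \qed

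\subsection{Several variables: proof of Theorem \ref{thm:chain}}

Since $\varphi(0)=0$, we may assume that $X$ consists of nonzero vectors $x_1,\dots,x_k$. Put $a_i=\varphi(x_i)$. Call $t\in\ZZ^k$ \emph{attainable} if $t_i=F_r(x_i)$ for all $i$, for some chain \eqref{eq:chain}. Applying a positive composition to the entries of an attainable vector gives an attainable vector. Taking $t_i$ to be the sum of the coordinates of $x_i$ gives an attainable vector with positive entries.

For $t$ with positive entries, call a pair $(c,l)$ with $c\in\NN^k$ a \emph{violation} of $t$ if $c\cdot t\le t_l$ and $c\cdot a>a_l$. There are finitely many violations. If an attainable $t$ has none, then Theorem \ref{thm:finite} shows that $a$ is attainable. So it suffices to reduce their number.

Let $\theta\in[0,1)$ be least such that $t^*=(1-\theta)t+\theta a$ satisfies $c\cdot t^*=t^*_l$ for some violation $(c,l)$ of $t$, and fix that pair. The vector $t^*$ is positive and rational. By the choice of $\theta$, every inequality $c'\cdot t\le t_{l'}$ with $c'\in\NN^k$ also holds for $t^*$. By Theorem \ref{thm:finite}, the vector $Mt^*$ is therefore attainable for every positive integer $M$ with $Mt^*\in\ZZ^k$. By convexity, every violation of $t^*$ is a violation of $t$.

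Since $c\cdot a>a_l$, the hypotheses on $\varphi$ show that $\sum c_ix_i\le x_l$ fails in some coordinate. Let $s_i$ be that coordinate of $x_i$, so that $s\in\NN^k$ and $c\cdot s>s_l$. The vector $Mt^*+s$ is attainable, and $(c,l)$ is not one of its violations. The positive values of $c'\cdot t^*-t^*_{l'}$ are bounded away from $0$. So for large $M$, every violation of $Mt^*+s$ is a violation of $t^*$. The number of violations has gone down. \qed

\section{Mixed sign dilations}\label{sec:mixed}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Necessity is clear. For sufficiency we may compose with $f_{-1}$, and so assume that $g$ is nondecreasing, with $g(n+q)=g(n)+p$ and $p\ge1$. We will write $g=u\circ v$ with $v$ superadditive and $u$ subadditive.

Let $I=\{i:0<i<q,\ g(i)>0\}$, and fix an integer $L>2p$. For $0\le i<q$ define $v(mq+i)=mL^q+L^i$ if $i\in I$, and $v(mq+i)=mL^q$ otherwise. The function $v$ is nondecreasing and quasi-linear, and $v(0)=0$. It is superadditive, because $v(i+1)\ge2v(i)$ for $0\le i<q$. Next define
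\[
u(n)=\min\Big\{mp+\sum_{i\in I}c_ig(i):\ m\in\ZZ,\ c_i\in\NN,\ mL^q+\sum_{i\in I}c_iL^i\ge n\Big\}.
\]
The minimum exists and is at least $pn/L^q$, because $g(i)\ge1\ge pL^{i-q}$ for $i\in I$. The function $u$ is nondecreasing and subadditive, $u(0)=0$, and $u(n+L^q)=u(n)+p$.

Let $l\in I$. Clearly $u(L^l)\le g(l)$. Suppose some feasible choice of $m$ and $c$ for $n=L^l$ has value less than $g(l)$. Since $g(l)\le p$, we get $\sum c_i<(1-m)p$, so $m\le0$. If $m<0$, then $\sum c_iL^i<2|m|pL^{q-1}<|m|L^q$, and the choice is not feasible. If $m=0$, then $c_i>0$ only for $i<l$. So $\sum c_iL^i<pL^{l-1}<L^l$, and again the choice is not feasible. Hence $u(L^l)=g(l)$, and $g=u\circ v$.

Theorem \ref{thm:rational} applies to $v$ and to $f_{-1}\circ u\circ f_{-1}$. This completes the proof.
\end{proof}

\section{Irrational dilations}\label{sec:irrational}

\subsection{Proof of Proposition \ref{prop:sum}}

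Suppose $\floor{\alpha n}+\floor{\beta n}=F(n)$ for all $n\ge1$, where $F$ is a positive composition \eqref{eq:comp}. Put $\rho_0=1$ and $\rho_i=\alpha_1\cdots\alpha_i$, so that $\rho_r=\alpha+\beta$. Let $\Gamma$ be the additive group generated by $\alpha$, $\beta$ and the $\rho_i$. It has a basis $1/Q,\gamma_1,\dots,\gamma_e$, with $Q$ a positive integer. Let $W$ be the real vector space of additive maps $\xi:\Gamma\to\RR$ with $\xi(1)=0$.

For a positive multiple $n$ of $Q$, define $\xi_n\in W$ by letting $\xi_n(\gamma_i)$ be $n\gamma_i$ minus the nearest integer. Then $n\gamma-\xi_n(\gamma)\in\ZZ$ for all $\gamma\in\Gamma$. By Kronecker's theorem the $\xi_n$ are dense in a neighborhood of $0$ in $W$. Define linear forms on $W$ by
\[
\ell_i(\xi)=\frac{\xi(\rho_i)}{\rho_i}-\frac{\xi(\rho_{i-1})}{\rho_{i-1}}\qquad(1\le i\le r).
\]

Suppose $\xi_n$ is small. The integers $n_i=n\rho_i-\xi_n(\rho_i)$ satisfy $n_0=n$ and $\alpha_in_{i-1}=n_i+\rho_i\ell_i(\xi_n)$. If all $\ell_i(\xi_n)\ge0$, then $F(n)=n_r$, and $n\rho_r-F(n)$ is small. Otherwise, at the first $i$ with $\ell_i(\xi_n)<0$, the intermediate value is $n_i-1$. Then $n\rho_r-F(n)\ge\rho_r/(2\rho_i)$. On the other hand, $n\rho_r-F(n)=\{\alpha n\}+\{\beta n\}$, and this is small exactly when $\xi_n(\alpha)\ge0$ and $\xi_n(\beta)\ge0$. So the two polyhedral cones
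\[
\{\xi:\ell_i(\xi)\ge0\text{ for all }i\}\qquad\text{and}\qquad\{\xi:\xi(\alpha)\ge0,\ \xi(\beta)\ge0\}
\]
contain the same small $\xi_n$. The second has nonempty interior, so by density they are equal.

Hence each $\ell_i$ is a nonnegative combination of the forms $\xi(\alpha)$ and $\xi(\beta)$. Moreover some $\ell_i$ is a positive multiple of $\xi(\alpha)$, and some $\ell_j$ is a positive multiple of $\xi(\beta)$. By symmetry assume $i<j$. Then
\[
\xi(\rho_{j-1})/\rho_{j-1}=\ell_1(\xi)+\cdots+\ell_{j-1}(\xi)
\]
is not a multiple of $\xi(\beta)$, so $\rho_{j-1}\notin\QQ+\QQ\beta$. Choose a rational-valued $\xi\in W$ with $\xi(\beta)=0$ and $\xi(\rho_{j-1})\ne0$. Since $\ell_j(\xi)=0$, the ratio $\rho_j/\rho_{j-1}$ is rational. But then $\ell_j$ vanishes identically, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:inhom}}

In this subsection \emph{composition} means a composition of functions $n\mapsto\floor{\alpha n+\gamma}$. Translations and the functions $\ceil{\alpha n+\gamma}$ are compositions. Every composition is monotone, which proves necessity.

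Call a subset of $\ZZ$ \emph{basic} if it has the form
\[
S=\{n:\floor{\gamma\floor{\beta n}+\delta}\text{ is odd}\},\qquad\beta\ge6,\quad\gamma\ge1,\quad\delta\in\RR .
\]
The condition $\gamma\ge1$ is no restriction, since we may add an even integer to $\gamma$. The complement of a basic set is basic. So the finite unions of finite intersections of basic sets form a Boolean algebra $\Lambda$. Call a function on $\ZZ$ \emph{simple} if it takes finitely many values, each on a set in $\Lambda$.

\begin{lem}[Normal Form]\label{lem:normal}
For each $g\in\cB$ there is a real $\lambda$ such that $g(n)-\floor{\lambda n}$ is simple. In particular, every bounded function in $\cB$ is simple.
\end{lem}

\begin{proof}
Call an integer-valued function \emph{readable} if its residue modulo each power of $2$ is simple. Sums and differences of readable functions are readable, and a bounded readable function is simple.

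We claim that $\floor{\gamma\floor{\beta n}+\delta}$ is readable for all real $\beta,\gamma,\delta$. For $\beta\ge6$ this holds because the binary digits of $\floor y$ are the parities of the numbers $\floor{y/2^s}$. Taking $\beta=6$, we see that $\floor{\gamma n}$ is readable for every real $\gamma$. For any other $\beta\ne0$, choose an integer $N$ with $N\beta\ge6$. The function $\rho(n)=\floor{N\beta n}-N\floor{\beta n}$ is bounded and readable, hence simple. On each of its level sets, the identity
\[
\gamma\floor{\beta n}+\delta=\frac{\gamma}{N}\floor{N\beta n}+\delta-\frac{\gamma\rho(n)}N
\]
reduces us to the first case. The case $\beta=0$ is trivial, so the claim holds.

Now induct on the construction of $g$. Suppose $g(n)-\floor{\lambda n}$ and $g'(n)-\floor{\lambda'n}$ are simple. Then $g(n)+g'(n)-\floor{(\lambda+\lambda')n}$ and $\floor{\alpha g(n)+\gamma}-\floor{\alpha\lambda n}$ are bounded, and by the claim they are readable. So they are simple.
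\end{proof}

The next proof uses the familiar evaluation of a disjunctive normal form by a branching program with three states.

\begin{lem}[Elementary Moves]\label{lem:move}
For $A\in\Lambda$, the function $e_A(n)=n+1_A(n)$ is a composition.
\end{lem}

\begin{proof}
For a basic set $S$ as above, put $h(m)=\floor{\gamma\floor{\beta(m-2)/6}+\delta}$. This function is strictly increasing. The function $h^-(y)=\min\{m:h(m)\ge y\}$ is obtained by composing two ceiling functions. So
\[
T_S(m)=h^-\big(2\ceil{h(m)/2}\big)
\]
is a composition. It equals $m+1$ if $h(m)$ is odd, and $m$ otherwise. In particular, $T_S(6n+2)=6n+3$ exactly when $n\in S$.

Let $D$ and $E$ be the functions that commute with translation by $6$ and send $0,1,2,3,4,5$ to
\[
D:\ 0,0,0,2,4,4,\qquad\qquad E:\ 2,2,4,4,4,4 .
\]
By Theorem \ref{thm:mixed}, applied to $D$ and $E-2$, both are compositions. The map $D\circ T_S$ fixes $6n$ and $6n+4$. It fixes $6n+2$ if $n\in S$, and sends it to $6n$ otherwise. It follows that
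\[
E\circ(D\circ T_{S_j})\circ\cdots\circ(D\circ T_{S_1})
\]
fixes $6n+4$. It sends $6n+2$ to $6n+4$ if $n\in S_1\cap\cdots\cap S_j$, and fixes $6n+2$ otherwise.

Write $A$ as a union of such intersections. Apply first $n\mapsto6n+2$, then the above map for each intersection in turn, and finally $m\mapsto\floor{(m+2)/6}$. The result is $e_A$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:inhom}]
Let $g\in\cB$ be unbounded and monotone. We may assume that it is nondecreasing, so that $\lambda>0$ in Lemma \ref{lem:normal}. Take an integer $K\ge\lambda$, and put
\[
G(m)=\Big\lceil\frac K\lambda\,g\big(\floor{m/K}\big)\Big\rceil .
\]
Then $g(n)=\floor{\lambda G(Kn)/K}$, so it suffices to show that $G$ is a composition.

The class $\cB$ is closed under composition. So $G$ is a nondecreasing function in $\cB$, and $b(m)=G(m)-m$ is a bounded function in $\cB$. After adding a constant to $G$ we may assume that $0\le b\le C$ for an integer $C$. Put
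\[
G_s(m)=m+\min(b(m),s),\qquad A_s=\{y:b(y-s)>s\}.
\]
By Lemma \ref{lem:normal}, $A_s\in\Lambda$.

If $b(m)>s$, then $G_s(m)=m+s\in A_s$. If $b(m)\le s$, then $m'=G(m)-s\le m$, so $m'+b(m')=G(m')\le G(m)=m'+s$. Thus $b(m')\le s$, which says that $G_s(m)=G(m)\notin A_s$. Therefore $G_{s+1}=e_{A_s}\circ G_s$. Since $G_0$ is the identity and $G_C=G$, Lemma \ref{lem:move} finishes the proof.
\end{proof}

\end{document}
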